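\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*, nosep}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pbm}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\lspan}{\operatorname{span}}

\begin{document}

\title{Shadowing and finite shadowing on Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the Fr\'echet spaces on which shadowing and finite shadowing coincide for operators. They are exactly the Banach spaces and the direct sums of a Banach space with the space $\omega$ of all sequences. This solves a problem of Bernardes and Peris from 2024. The positive half rests on a study, due to L\'opez-Mart\'inez and Menet, of the orbits that stay in the kernel of a seminorm, and it also gives a spectral description of shadowing on these spaces. We then construct a nuclear Fr\'echet space on which no invertible operator has the shadowing property, which answers a question of Bernardes, Caraballo, Darji, F\'avaro, and Peris from 2025.
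\end{abstract}

\section{Introduction}

By an \textit{operator} we mean a continuous linear map $T:X\longrightarrow X$ on a Fr\'echet space $X$ over the field $\KK$ of real or complex numbers. Linear dynamics, which grew around hypercyclicity and chaos (see \cite{BayartMa,GrossePe}), has in the last decade also taken up several notions from hyperbolic dynamics. One of them is the \textit{shadowing property}, which requires every approximate orbit to stay close to a true one. For operators on Banach spaces it is now well understood:
\begin{enumerate}[label=$\bullet$]
\item \textbf{Hyperbolicity.} An invertible operator with shadowing need not be hyperbolic \cite{BCDMP}, but it is hyperbolic if it is also expansive \cite{BM}.
\item \textbf{Finite shadowing.} If all finite pseudotrajectories can be shadowed, with constants independent of their length, then so can the infinite ones \cite[Theorem~1]{BP}.
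\item \textbf{Spectrum.} An operator $T$ on a complex Banach space has positive shadowing if and only if $T-\lambda I$ is onto for every $\lambda$ in the unit circle $\TT$ \cite{DP}.
\end{enumerate}

The picture changes for non-normable spaces. Bernardes and Peris showed in \cite[Theorem~2]{BP} that, on the space $H(\CC)$ of entire functions, the operator $2I$ has finite shadowing but not shadowing. This example is behind the following two questions, of which the first is among the open problems that close \cite{BP}.

\begin{question}[\textbf{\cite{BP}}]\label{Q:finite}
On which Fr\'echet spaces do shadowing and finite shadowing coincide for operators?
\end{question}

\begin{question}[\textbf{\cite[Problem~A]{BCDFP}}]\label{Q:exist}
Does every Fr\'echet space (or locally convex space) support an invertible operator with the shadowing property?
\end{question}

To our knowledge, the coincidence in Question~\ref{Q:finite} had not been proved for any non-normable space, including $\omega=\KK^{\NN}$. Wu and Wang \cite{WW} recently proved that the bilateral weighted shifts on $\KK^{\ZZ}$ have shadowing. They also found an invertible operator with shadowing on $H(\CC)$, the test case proposed in \cite{BCDFP}, but they left the general form of Question~\ref{Q:exist} open.

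Let us fix the terminology. Let $D$ be an interval of $\ZZ$ and let $U,V$ be neighbourhoods of $0$. A sequence $(u_n)_{n\in D}$ is a \textit{$U$-pseudotrajectory} if $u_{n+1}-Tu_n\in U$ whenever $n,n+1\in D$. It is \textit{$V$-shadowed} if there is $(z_n)_{n\in D}$ with $z_{n+1}=Tz_n$ and $u_n-z_n\in V$ throughout. The operator $T$ has \textit{finite shadowing} if for every $V$ there is $U$ such that all $U$-pseudotrajectories on finite intervals are $V$-shadowed. Taking instead $D=\NN_0$ defines \textit{positive shadowing}, and taking $D=\ZZ$, for invertible $T$, defines \textit{shadowing}.

We always work with an increasing sequence of seminorms $(p_k)_{k\geq1}$ defining the topology of $X$, and we write $N_k:=\ker(p_k)$. Given a sequence of \textit{errors} $(y_n)$ in $X$, a \textit{solution on $D$} is a sequence $(x_n)_{n\in D}$ such that
\begin{equation}\label{eq:main}
x_{n+1}=Tx_n+y_n\quad\text{whenever } n,n+1\in D.
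\end{equation}
In each of the three cases above, every sequence of errors has the form $y_n=u_{n+1}-Tu_n$, and the solutions are the sequences $(u_n-z_n)$ with $z_{n+1}=Tz_n$. By homogeneity, each of the three properties is therefore equivalent to the following condition:
\begin{equation}\label{eq:S}
\parbox{0.84\textwidth}{\itshape for every $k$ there are $l\geq k$ and $C>0$ such that, whenever $\sup_n p_l(y_n)\leq1$, there is a solution on $D$ with $\sup_n p_k(x_n)\leq C$.}
\end{equation}
Here $D=\ZZ$ for shadowing and $D=\NN_0$ for positive shadowing. For finite shadowing, $D$ is an arbitrary finite interval, on which $l$ and $C$ do not depend.

In the second section we prove that finite shadowing implies the two other properties on $Y\oplus\omega$, for every Banach space $Y$, and we extend the spectral criterion of \cite{DP} to these spaces. The main idea comes from the proof by L\'opez-Mart\'inez and Menet \cite{LM} that $\omega$ has no expansive operator, a fact also obtained in \cite{WW}. They consider the vectors whose first $r$ iterates lie in a given subspace of finite codimension, and show that the successive codimensions eventually become constant. They use this to produce one small orbit, and we use it to absorb a whole sequence of errors.

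In the third section we show that, apart from the Banach spaces and the spaces $Y\oplus\omega$, every Fr\'echet space supports an invertible operator with finite shadowing and without positive shadowing. This gives the full answer to Question~\ref{Q:finite} (Theorem~\ref{The:main}), with no separability or basis assumption. In the fourth section we answer Question~\ref{Q:exist} in the negative (Theorem~\ref{The:none}).

\section{Finite shadowing implies shadowing on $Y\oplus\omega$}

In this section $Y$ is a Banach space, possibly $\{0\}$, and $X=Y\oplus\omega$ carries the seminorms
\[
p_k(y,w):=\max\{\|y\|,|[w]_1|,\dots,|[w]_k|\}.
\]
We regard $X_k:=Y\oplus\KK^k$ as a subspace of $X$, normed by $p_k$, and we denote by $\pi_k$ the projection of $X=X_k\oplus N_k$ onto $X_k$. The proof follows from three remarks:
\begin{enumerate}[label=\arabic*.]
\item Each error splits into a part in $X_l$ and a part in $N_l$, and condition \eqref{eq:S} gives no bound at all on the second part.
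\item Since $N_l$ has finite codimension in $N_k$ for $l\geq k$, the parts in $N_l$ can be handled by counting dimensions.
\item Since $p_j\leq p_l$ on $X_l$ for every $j$, the parts in $X_l$ can be handled as in a Banach space, with no loss of seminorm.
\end{enumerate}
We start with the classical linear compactness of $\omega$.

\begin{lemma}\label{Lem:compact}
Every non-increasing sequence $(A_L)_{L\geq1}$ of non-empty closed affine subspaces of $\omega$ has non-empty intersection.
\end{lemma}
\begin{proof}
Let $P_j:\omega\longrightarrow\KK^j$ be the projection onto the first $j$ coordinates. For fixed $j$, the affine subspaces $P_j(A_L)$ of $\KK^j$ decrease with $L$, so they are eventually equal to some $B_j\neq\emptyset$. Taking $L$ large for both $j$ and $j+1$, we see that truncation maps $B_{j+1}$ onto $B_j$. Hence there is $x\in\omega$ with $P_jx\in B_j$ for all $j$. This vector lies in the closure of every $A_L$.
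\end{proof}

The next result holds for every operator on $X$. Its proof starts from the dimension count in the proof of \cite[Theorem~2.2]{LM}. It can be seen as a linear counterpart of Kitchens' theorem that group shifts are of finite type \cite{Kitchens}.

\begin{prop}\label{Pro:deep}
For every operator $T$ on $Y\oplus\omega$ and every $k\geq1$ there exists $l\geq k$ such that every sequence of errors $(y_n)_{n\in\ZZ}$ in $N_l$ admits a solution on $\ZZ$ contained in $N_k$.
\end{prop}
\begin{proof}
For $r\geq1$ we let
\[
E_r:=N_k\cap T^{-1}(N_k)\cap\cdots\cap T^{-(r-1)}(N_k).
\]
By continuity, each $E_r$ contains some $N_l$, so it has finite codimension in $N_k$. As $E_{r+1}=N_k\cap T^{-1}(E_r)$, the operator $T$ maps $E_{r+1}$ into $E_r$, and a vector $x\in E_{r+1}$ satisfies $Tx\in E_{r+1}$ exactly when $x\in E_{r+2}$. Thus $T$ induces injective maps
\[
E_{r+1}/E_{r+2}\longrightarrow E_r/E_{r+1}
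\]
between finite-dimensional spaces. The dimensions do not increase with $r$, so there is $R$ such that these maps are bijective for $r\geq R$. This means that $E_r=T(E_{r+1})+E_{r+1}$ for $r\geq R$. Applying this equality for $r=R,\dots,s-1$, we get
\begin{equation}\label{eq:stable}
E_R\subset T(E_R)+E_s\quad\text{for every } s>R.
\end{equation}

Choose $l\geq k$ with $N_l\subset E_R$, and let $(y_n)_{n\in\ZZ}$ be a sequence in $N_l$. We first find a solution on $[-L,L]$ for each $L\geq1$. Put $a_L:=0$. For $n=L-1,\dots,-L$ in turn, we use \eqref{eq:stable} to write
\[
a_{n+1}-y_n=Ta_n+z_n\quad\text{with } a_n\in E_R \text{ and } z_n\in E_{R+2L}.
\]
For $|n|\leq L$ let $b_n:=\sum_{i=-L}^{n-1}T^{n-1-i}z_i$. The exponents are smaller than $2L$, so $b_n\in E_R$. Since $b_{n+1}=Tb_n+z_n$, the sequence $(a_n-b_n)$ is a solution on $[-L,L]$ contained in $E_R\subset N_k$.

It follows that the sequences in $N_k^{\ZZ}$ that satisfy \eqref{eq:main} on $[-L,L]$ form a non-empty closed affine subspace $A_L$. These subspaces decrease with $L$, and $N_k^{\ZZ}$ is isomorphic to $\omega$. Lemma~\ref{Lem:compact} provides the desired solution.
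\end{proof}

After projecting \eqref{eq:main} we will obtain an equation involving two different Banach spaces, for which we need the following lemma. When $V=W$ and $J=I$ it is the content of the results of \cite{BP} and \cite{DP} recalled in the Introduction. The slow interpolation between finite solutions is an idea from \cite{BP}.

\begin{lemma}\label{Lem:pair}
Let $J,A:V\longrightarrow W$ be bounded linear maps between Banach spaces, with $\|J\|\leq1$, and consider the equation $Jx_{n+1}-Ax_n=y_n$. The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item there is $C>0$ such that, whenever $\sup_n\|y_n\|\leq1$, the equation has on each finite interval a solution bounded by $C$;
\item there is $C>0$ such that, whenever $\sup_n\|y_n\|\leq1$, the equation has on $\ZZ$ a solution bounded by $C$.
\end{enumerate}
If $\KK=\CC$, they are also equivalent to:
\begin{enumerate}[label={\rm(\alph*)},start=3]
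\item $\lambda J-A$ is onto for every $\lambda\in\TT$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is clear that (b) implies (a). Assume (a), fix an integer $L\geq4C$ and let $\sup_n\|y_n\|\leq1$. The functions $\varphi_i(n):=\max\{0,1-|n-iL|/L\}$, $i\in\ZZ$, form a partition of unity on $\ZZ$. Take a solution $(x_n^i)$ on $[(i-1)L,(i+1)L]$ bounded by $C$, extend it by zero, and set $x_n:=\sum_i\varphi_i(n)x_n^i$. Then $\|x_n\|\leq C$, and for $iL\leq n<(i+1)L$ we have
\[
Jx_{n+1}-Ax_n-y_n=\sum_{j\in\{i,i+1\}}\big(\varphi_j(n+1)-\varphi_j(n)\big)Jx^j_{n+1}.
\]
The right-hand side has norm at most $2C/L\leq1/2$. Repeating the construction on the remainder and summing the resulting geometric series in $\ell^\infty(\ZZ,V)$, we obtain (b) with constant $2C$.

Now let $\KK=\CC$ and assume (a). Given $\lambda\in\TT$ and $\|y\|\leq1$, take a solution on $[0,L]$ bounded by $C$ for $y_n:=\lambda^{n+1}y$. The vector $v:=\frac1L\sum_{n=0}^{L-1}\lambda^{-n-1}x_n$ satisfies $\|v\|\leq C$ and $\|(\lambda J-A)v-y\|\leq 2C/L\leq1/2$. Successive approximation gives (c).

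Finally, assume (c) and fix $\lambda_0\in\TT$. By the open mapping theorem there is $c>0$ such that each $w\in W$ has a preimage under $\lambda_0J-A$ of norm at most $c\|w\|$. Given $y\in W$, let $v_0$ be such a preimage of $y$, and let $v_{j+1}$ be such a preimage of $-Jv_j$. Then $\|v_j\|\leq c^{j+1}\|y\|$, and $\sum_j(\lambda-\lambda_0)^jv_j$ is a preimage of $y$ under $\lambda J-A$ for $|\lambda-\lambda_0|<1/c$. Cover $\TT$ by finitely many of the discs $|\lambda-\lambda_0|<1/(2c)$ and glue these series with a smooth partition of unity independent of $y$. We get a function $f:\TT\longrightarrow V$ with $(\lambda J-A)f(\lambda)=y$, whose $C^2$-norm is at most a constant times $\|y\|$. Its Fourier coefficients $g_n(y):=\frac1{2\pi}\int_0^{2\pi}f(e^{it})e^{int}\,dt$ satisfy
\[
Jg_{n+1}(y)-Ag_n(y)=\delta_{n,0}\,y\quad\text{and}\quad\|g_n(y)\|\leq\frac{C'\|y\|}{1+n^2},
\]
with $C'$ independent of $y$ and $n$. Hence $x_n:=\sum_{i\in\ZZ}g_{n-i}(y_i)$ is a solution as required in (b).
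\end{proof}

\begin{theorem}\label{The:positive}
For an operator $T$ on $X=Y\oplus\omega$ the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $T$ has finite shadowing;
\item $T$ has positive shadowing;
\item condition \eqref{eq:S} holds for $D=\ZZ$, which for invertible $T$ means that $T$ has shadowing.
\end{enumerate}
If $\KK=\CC$, they are also equivalent to:
\begin{enumerate}[label={\rm(\roman*)},start=4]
\item $(T-\lambda I)(X)+N_l=X$ for every $\lambda\in\TT$ and every $l\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are immediate. For each $l\geq1$ choose $m=m(l)\geq l$ such that $p_l\circ T$ is dominated by a multiple of $p_m$. Let $J_l,A_l:X_m\longrightarrow X_l$ be the restrictions of $\pi_l$ and $\pi_lT$. They are bounded, $\|J_l\|\leq1$, and since $T(N_m)\subset N_l$ we have
\begin{equation}\label{eq:project}
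\pi_l=J_l\pi_m\quad\text{and}\quad\pi_lT=A_l\pi_m\quad\text{on } X.
\end{equation}
In particular, (iv) says precisely that every pair $(J_l,A_l)$ satisfies condition (c) of Lemma~\ref{Lem:pair}. It is therefore enough to show that (i) implies (a) for all these pairs, and that (b) for all these pairs implies (iii).

Assume (i) and fix $l$. Errors in the unit ball of $X_l$ are bounded by $1$ for \textit{every} seminorm $p_j$. So they admit, on each finite interval, a solution $(x_n)$ with $p_m(x_n)\leq C$, where $C$ depends only on $m$. By \eqref{eq:project}, the sequence $(\pi_mx_n)$ solves the equation of the pair $(J_l,A_l)$. This proves (a).

Assume now that all the pairs satisfy (b). Fix $k$, take the index $l$ given by Proposition~\ref{Pro:deep}, and let $C$ be the constant of $(J_l,A_l)$. If $\sup_np_l(y_n)\leq1$, there is $(u_n)_{n\in\ZZ}$ in $X_m$ with $p_m(u_n)\leq C$ and $J_lu_{n+1}-A_lu_n=\pi_ly_n$. Then
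\[
z_n:=y_n-(u_{n+1}-Tu_n)\in N_l\quad\text{for all } n\in\ZZ.
\]
By Proposition~\ref{Pro:deep} there is $(v_n)_{n\in\ZZ}$ in $N_k$ with $v_{n+1}=Tv_n+z_n$. The sequence $(u_n+v_n)$ is a solution for the errors $(y_n)$, and $p_k(u_n+v_n)=p_k(u_n)\leq C$.
\end{proof}

When $Y=\{0\}$, condition (iv) says that $T-\lambda I$ has dense range for all $\lambda\in\TT$. Since the adjoint of a hypercyclic operator has no eigenvalues (see \cite{GrossePe}), we obtain:

\begin{corollary}
An operator on $\CC^{\NN}$ has positive shadowing if and only if its adjoint has no eigenvalue of modulus one. For invertible operators the same condition characterizes shadowing. In particular, every hypercyclic operator on $\CC^{\NN}$ has positive shadowing.
\end{corollary}

The result of \cite{WW} on weighted shifts is, in the complex case, an instance of this criterion: the adjoint of such a shift acts on finitely supported sequences and has no eigenvector.

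\section{Finite shadowing without shadowing on the remaining spaces}

We now turn to the converse. The operator depends on the size of the quotients $N_k/N_{k+1}$, and we treat first the case in which they are eventually finite-dimensional. Here the example of \cite{BP} on $H(\CC)$ extends.

\begin{prop}\label{Pro:finite.codim}
Let $X$ be a Fr\'echet space such that $N_k/N_{k+1}$ is finite-dimensional for all $k\geq k_0$. Then $2I$ has finite shadowing. If it has positive shadowing, then $X$ is isomorphic to $Y$ or to $Y\oplus\omega$ for some Banach space $Y$.
\end{prop}
\begin{proof}
On an interval $[a,b]$, the formula $x_n:=-\sum_{i=n}^{b-1}2^{n-1-i}y_i$ defines a solution with $p_k(x_n)\leq\max_ip_k(y_i)$. Hence $2I$ has finite shadowing.

We next decompose $X$ as in \cite[Section~2]{Menet}. The space $N_{k_0}$ is the projective limit of the finite-dimensional spaces $N_{k_0}/N_k$, so it is finite-dimensional or isomorphic to $\omega$. Extending its coordinate functionals by the Hahn--Banach theorem, we see that it is complemented. Thus $X=Z\oplus N_{k_0}$, where $Z$ is closed and $p_{k_0}$ is a norm on $Z$. It remains to show that $Z$ is normable if $2I$ has positive shadowing.

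Projecting solutions onto $Z$, we find $l\geq k_0$ such that every $p_l$-bounded sequence of errors in $Z$ has a $p_{k_0}$-bounded solution in $Z$. Let $Z_l$ and $Z_{k_0}$ be the completions of $Z$ for $p_l$ and $p_{k_0}$, and let $\iota:Z_l\longrightarrow Z_{k_0}$ be the continuous extension of the identity. Given $u\in Z_l$, put $z_0:=0$ and choose $z_n\in Z$ with $p_l(u-z_n)\leq2^{-n}$ for $n\geq1$. The errors $y_n:=2^{n+1}(z_{n+1}-z_n)$ are $p_l$-bounded, and every solution satisfies
\[
2^{-n}x_n=x_0+z_n\quad\text{for all } n\geq0.
\]
For a $p_{k_0}$-bounded solution in $Z$, letting $n\to\infty$ gives $\iota(u)=-x_0\in Z$. So $\iota$ maps $Z_l$ into $Z$. As the inclusion of $Z$ in $Z_{k_0}$ is continuous, the map $\iota:Z_l\longrightarrow Z$ has closed graph and is therefore continuous. Since it is the identity on $Z$, the norm $p_l$ defines the topology of $Z$.
\end{proof}

In the other case, multiples of the identity do not suffice: on a countable product of Banach spaces, $2I$ has shadowing. As in \cite[Section~3]{LM}, we will use a shift to carry vectors from the kernels $N_k$ to the first seminorm. In place of a basis we use a biorthogonal system, built in the usual way but adapted to the kernels. We write $N_0:=X$.

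\begin{lemma}\label{Lem:biorth}
Assume that $N_{k-1}/N_k$ is infinite-dimensional for every $k\geq1$, and let $(l_i)_{i\geq1}$ be a sequence of positive integers. Then there are vectors $u_i\in N_{l_i-1}$ and linear functionals $f_i$ on $X$ such that $|f_i|\leq p_{l_i}$ and $f_i(u_j)=\delta_{i,j}$.
\end{lemma}
\begin{proof}
Suppose that $u_j$ and $f_j$ have been chosen for $j<i$, and let $l:=l_i$. The subspace $N_{l-1}\cap\bigcap_{j<i}\ker(f_j)$ has finite codimension in $N_{l-1}$, so its image in the normed space $(X/N_l,p_l)$ is infinite-dimensional. It therefore contains a vector $u$ whose class is not in the span of the classes of $u_1,\dots,u_{i-1}$. By the Hahn--Banach theorem there is $f_i$ with $|f_i|\leq p_l$ that vanishes at $u_1,\dots,u_{i-1}$ but not at $u$. We let $u_i:=u/f_i(u)$.
\end{proof}

\begin{theorem}\label{The:infinite.codim}
Let $X$ be a Fr\'echet space such that $N_k/N_{k+1}$ is infinite-dimensional for infinitely many $k$. Then $X$ supports an invertible operator that has finite shadowing and does not have positive shadowing.
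\end{theorem}
\begin{proof}
After passing to a subsequence of the seminorms, Lemma~\ref{Lem:biorth} applies. It gives a biorthogonal system $(u_{m,j},f_{m,j})_{m,j\geq1}$ such that
\begin{equation}\label{eq:levels}
u_{m,j}\in N_{\min\{m,j\}-1}\quad\text{and}\quad|f_{m,j}|\leq p_{\min\{m,j\}}.
\end{equation}
Let $w_{m,j}:=2^{-m-j}/(1+p_{m+j}(u_{m,j}))$. Then $0<w_{m,j}\leq1/4$ and
\[
\Gamma_k:=\sum_{m,j\geq1}w_{m,j}\,p_k(u_{m,j})<\infty\quad\text{for every } k\geq1.
\]
We define
\[
R_1x:=\sum_{m\geq1,\ j\text{ odd}}w_{m,j}f_{m,j+1}(x)u_{m,j},\qquad
R_2x:=\sum_{m\geq1,\ j\text{ even}}w_{m,j}f_{m,j+1}(x)u_{m,j}.
\]
If $p_k(u_{m,j})\neq0$, then $\min\{m,j\}\leq k$ and hence $|f_{m,j+1}|\leq p_{k+1}$. So both series converge absolutely and $p_k(R_ix)\leq\Gamma_kp_{k+1}(x)$. By parity, $R_1^2=R_2^2=0$. Consequently
\[
T:=\tfrac12(I+R_1)(I+R_2)
\]
is an invertible operator, with inverse $2(I-R_2)(I-R_1)$. Put $w'_{m,j}:=w_{m,j}w_{m,j+1}$ for odd $j$, and $w'_{m,j}:=0$ for even $j$. Expanding the product we get
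\begin{equation}\label{eq:T}
Tx=\frac x2+\frac12\sum_{m,j\geq1}\big(w_{m,j}f_{m,j+1}(x)+w'_{m,j}f_{m,j+2}(x)\big)u_{m,j},
\end{equation}
and therefore
\begin{equation}\label{eq:coord}
f_{m,j}(Tx)=\tfrac12\big(f_{m,j}(x)+w_{m,j}f_{m,j+1}(x)+w'_{m,j}f_{m,j+2}(x)\big).
\end{equation}
The three coefficients in \eqref{eq:coord} are non-negative and their sum is at most $2/3$.

\smallskip
\textit{The operator $T$ does not have positive shadowing.} We show that \eqref{eq:S} fails for $k=1$. Given $l\geq1$, let $m:=l+1$ and $y_n:=n\,u_{m,m}$, so that $p_l(y_n)=0$. Every solution on $\NN_0$ has the form
\[
x_n=T^nx_0+\sum_{i=0}^{n-1}i\,T^{n-1-i}u_{m,m}.
\]
By \eqref{eq:levels} we have $\sup_j|f_{m,j}(x_0)|\leq p_m(x_0)$, and then \eqref{eq:coord} gives $|f_{m,1}(T^nx_0)|\leq p_m(x_0)$ for all $n$. Also by \eqref{eq:coord}, the numbers $f_{m,1}(T^ru_{m,m})$ are non-negative, and $c:=f_{m,1}(T^{m-1}u_{m,m})$ is positive. Hence, for $n\geq m$,
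\[
p_1(x_n)\geq|f_{m,1}(x_n)|\geq(n-m)c-p_m(x_0),
\]
which tends to infinity.

\smallskip
\textit{The operator $T$ has finite shadowing.} Fix $k$ and an odd integer $l\geq k+2$. Let $y_0,\dots,y_{L-1}$ satisfy $p_l(y_n)\leq1$. We will find a solution on $[0,L]$ with $p_k(x_n)\leq6\Gamma_k+4$.

Let $(v_n)$ be the solution on $[0,L]$ with $v_0=0$, and let $B:=\max_np_l(v_n)$. Choose $M\geq l$ such that
\begin{equation}\label{eq:tail}
B\sum_{m>M}\sum_{j\geq1}w_{m,j}\,p_k(u_{m,j})\leq1.
\end{equation}
For $l<m\leq M$ consider the matrix $\big(f_{m,l}(T^nu_{m,l+2i})\big)_{0\leq n,i\leq L}$. By \eqref{eq:coord} its entries vanish for $i>n$. Its diagonal entries $2^{-n}\prod_{i<n}w'_{m,l+2i}$ are positive, because $l$ is odd. The matrix is thus invertible, and there is $z_m\in\lspan\{u_{m,l+2i}:0\leq i\leq L\}$ such that
\[
f_{m,l}(v_n+T^nz_m)=0\quad\text{for } 0\leq n\leq L.
\]
We take the solution $x_n:=v_n+T^nz$, where $z:=\sum_{l<m\leq M}z_m$. Note that $x_0=z\in N_{l-1}$, so $p_k(x_0)=0$. Note also that $f_{m',j}(T^nz_m)=0$ for $m'\neq m$. We estimate the coordinates of $x_n$ in three cases:
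\begin{enumerate}[label=$\bullet$]
\item If $m\leq l$, then $|f_{m,j}(y_n)|\leq1$ for all $j$. The numbers $s_n:=\sup_j|f_{m,j}(x_n)|$ satisfy $s_0=0$ and, by \eqref{eq:coord}, $s_{n+1}\leq\frac23s_n+1$. So $|f_{m,j}(x_n)|\leq3$ for all $j$.
\item If $l<m\leq M$, then $f_{m,l}(x_n)=0$ for all $n$. For $j<l$ we have $|f_{m,j}(y_n)|\leq1$, and \eqref{eq:coord} only involves indices up to $l$, since $w'_{m,l-1}=0$. The same recurrence therefore holds for $s_n:=\max_{j\leq l}|f_{m,j}(x_n)|$, again with $s_0=0$. So $|f_{m,j}(x_n)|\leq3$ for $j\leq l$.
\item If $m>M$, then $|f_{m,j}(x_n)|=|f_{m,j}(v_n)|\leq B$ for $j\leq l$.
\end{enumerate}
The only terms of \eqref{eq:T} that contribute to $p_k$ are those with $m\leq k$ or $j\leq k$, and in the latter case $j+2\leq l$. All their coefficients are covered by the three cases above. Using $w'_{m,j}\leq w_{m,j}$ and \eqref{eq:tail}, we obtain
\[
p_k(x_{n+1})\leq p_k(Tx_n)+1\leq\tfrac12p_k(x_n)+3\Gamma_k+2.
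\]
Since $p_k(x_0)=0$, it follows that $p_k(x_n)\leq6\Gamma_k+4$ for $0\leq n\leq L$.
\end{proof}

We can now answer Question~\ref{Q:finite}.

\begin{theorem}\label{The:main}
For a real or complex Fr\'echet space $X$ the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item every invertible operator on $X$ with finite shadowing has shadowing;
\item every operator on $X$ with finite shadowing has positive shadowing;
\item $X$ is isomorphic to $Y$ or to $Y\oplus\omega$ for some Banach space $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (iii) implies (i) and (ii), by \cite[Theorem~1]{BP} for Banach spaces and by Theorem~\ref{The:positive} for $Y\oplus\omega$. If (iii) fails, then Proposition~\ref{Pro:finite.codim} or Theorem~\ref{The:infinite.codim} provides an invertible operator with finite shadowing and without positive shadowing. This operator does not have shadowing either, so (i) and (ii) both fail.
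\end{proof}

\begin{remark}
The two notions thus coincide on $\omega$ and on $\ell^p\oplus\omega$. They differ on every non-normable Fr\'echet space with a continuous norm, by Proposition~\ref{Pro:finite.codim}. They also differ on $C(\mathbb{R})$, on $C^\infty(\mathbb{R})$ and on every countably infinite product of infinite-dimensional Banach spaces, by Theorem~\ref{The:infinite.codim}.
\end{remark}

\section{Non-existence of shadowing on a nuclear Fr\'echet space}

The operator $\frac12I$ has positive shadowing on every Fr\'echet space, so Question~\ref{Q:exist} is really about two-sided pseudotrajectories. To answer it we take
\[
a_{k,i}:=\exp\big(i^{\,i^2+k}\big)\quad\text{for } k,i\geq1,
\]
and we consider the K\"othe space
\[
\Lambda:=\Big\{x\in\KK^{\NN}:p_k(x):=\sum_{i\geq1}|[x]_i|\,a_{k,i}<\infty\text{ for every } k\geq1\Big\},
\]
with canonical basis $(e_i)_{i\geq1}$. The numbers $a_{k,i}\geq1$ are non-decreasing in both indices, tend to infinity with $i$, and satisfy
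\begin{equation}\label{eq:Kothe}
a_{k+1,i}=a_{k,i}^{\,i},\qquad a_{k,i}\leq a_{1,i+1}\ \text{ whenever } k\leq i.
\end{equation}
In particular $\sum_ia_{k,i}/a_{k+1,i}<\infty$ for every $k$, so $\Lambda$ is nuclear.

Operators on such lacunary spaces are almost diagonal. This phenomenon is familiar from the theory of unstable K\"othe spaces (see \cite{Dubinsky} for background), and we prove the version that we need. For an operator $T$ on $\Lambda$ we write $d_i(T):=[Te_i]_i$.

\begin{lemma}\label{Lem:diag}
For every operator $T$ on $\Lambda$ there exists $s\geq1$ with the following property. For each $m\geq1$ there is $i_0$ such that, for all $i\geq i_0$ and all $x\in\Lambda$,
\[
|d_i(T)|\leq a_{s,i}\quad\text{and}\quad\big|[Tx]_i-d_i(T)[x]_i\big|\leq\frac{p_s(x)}{a_{m,i}}.
\]
\end{lemma}
\begin{proof}
Let $t_{i,j}:=[Te_j]_i$. By continuity, for each $k$ there are $C_k$ and $\sigma(k)$ such that $|t_{i,j}|\,a_{k,i}\leq C_ka_{\sigma(k),j}$ for all $i,j$. We put $s:=\sigma(1)+1$. For large $i$ we have $|t_{i,i}|\leq C_1a_{\sigma(1),i}\leq a_{s,i}$.

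For the second inequality it is enough to prove that $|t_{i,j}|\,a_{m,i}\leq a_{s,j}$ for all $j\neq i$, once $i$ is large. If $j>i\geq m$, then $a_{m,i}\leq a_{1,j}$ by \eqref{eq:Kothe}, so that for large $i$
\[
|t_{i,j}|\,a_{m,i}\leq C_1a_{\sigma(1),j}^{\,2}\leq a_{s,j}.
\]
If $j<i$ and $i>\sigma(m+1)$, then $a_{\sigma(m+1),j}\leq a_{1,i}$ by \eqref{eq:Kothe}, so that for large $i$
\[
|t_{i,j}|\,a_{m,i}\leq C_{m+1}\frac{a_{1,i}\,a_{m,i}}{a_{m+1,i}}\leq C_{m+1}a_{m,i}^{\,2-i}\leq1\leq a_{s,j}.\qedhere
\]
\end{proof}

\begin{prop}\label{Pro:contract}
If an operator $T$ on $\Lambda$ has positive shadowing, then there exists $l\geq1$ such that $|d_i(T)|\leq1-a_{l,i}^{-2}$ for all sufficiently large $i$.
\end{prop}
\begin{proof}
Take $s$ from Lemma~\ref{Lem:diag}, and let $l\geq s$ and $C$ be given by \eqref{eq:S} for $k=s$. We abbreviate $d_i:=d_i(T)$ and $a_i:=a_{l,i}$. We apply the lemma with $m=l+1$, and we consider only indices $i$ beyond the corresponding $i_0$. For these $|d_i|\leq a_i$. Moreover, any errors with $\sup_np_l(y_n)\leq1$ have a solution on $\NN_0$ such that
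\begin{equation}\label{eq:scalar}
|[x_n]_i|\leq C\quad\text{and}\quad[x_{n+1}]_i=d_i[x_n]_i+[y_n]_i+\eta_{n,i},\quad\text{where }|\eta_{n,i}|\leq Ca_i^{-i}.
\end{equation}

We first show that $|d_i|$ cannot be too close to $1$. Fix $i$, write $d_i=|d_i|\theta$ with $|\theta|=1$, and take $y_n:=\theta^{n+1}e_i/a_i$. By \eqref{eq:scalar}, the numbers $\zeta_n:=\theta^{-n}[x_n]_i$ are bounded by $C$ and satisfy
\[
\zeta_{n+1}-\zeta_n+(1-|d_i|)\zeta_n=a_i^{-1}+\theta^{-n-1}\eta_{n,i}.
\]
Averaging over $0\leq n<L$ and letting $L\to\infty$, we get $a_i^{-1}\leq C\big|1-|d_i|\big|+Ca_i^{-i}$. Hence $\big|1-|d_i|\big|\geq a_i^{-2}$ for all large $i$.

It remains to exclude that $|d_i|\geq1+a_i^{-2}$ for infinitely many $i$. If this happens, choose a strictly increasing sequence $(j_n)_{n\geq0}$ of such indices with $j_n\geq n+5$ and $a_{j_n}\geq2C$, and take $y_n:=e_{j_n}/a_{j_n}$. Fix $n$ and let $i:=j_n$. Since $|d_i|>1$ and the $i$-th coordinate of the solution is bounded, \eqref{eq:scalar} forces
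\[
[x_0]_i=-\sum_{r\geq0}d_i^{-r-1}\big([y_r]_i+\eta_{r,i}\big).
\]
Only the error $y_n$ has a non-zero $i$-th coordinate. Therefore
\[
|[x_0]_i|\geq\frac{1}{|d_i|^{n+1}a_i}-\frac{Ca_i^{-i}}{|d_i|-1}\geq a_i^{-n-2}-Ca_i^{\,2-i}\geq\tfrac12a_i^{-n-2}.
\]
As $a_{l+1,i}=a_i^{\,i}$, we deduce that $|[x_0]_{j_n}|\,a_{l+1,j_n}\geq1/2$ for every $n$. This contradicts $p_{l+1}(x_0)<\infty$.
\end{proof}

\begin{theorem}\label{The:none}
No invertible operator on the nuclear Fr\'echet space $\Lambda$ has the shadowing property.
\end{theorem}
\begin{proof}
Suppose that an invertible operator $T$ has shadowing. If $(u_n)_{n\in\ZZ}$ is a $U$-pseudotrajectory of $T^{-1}$, then $(u_{-n})_{n\in\ZZ}$ is a $(-T(U))$-pseudotrajectory of $T$. So $T^{-1}$ has shadowing as well, and both operators have positive shadowing. By Proposition~\ref{Pro:contract} there is $l$ such that
\[
|1-d_i(T)\,d_i(T^{-1})|\geq a_{l,i}^{-2}\quad\text{for all large } i.
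\]
On the other hand, take $s$ from Lemma~\ref{Lem:diag} for $T$, and choose $r\geq l$ and $C$ with $p_s(T^{-1}x)\leq Cp_r(x)$ on $\Lambda$. Applying the lemma with $m=r+1$ and $x=T^{-1}e_i$, we get
\[
|1-d_i(T)\,d_i(T^{-1})|\leq\frac{Ca_{r,i}}{a_{r+1,i}}=Ca_{r,i}^{\,1-i}\leq Ca_{l,i}^{\,1-i}\quad\text{for all large } i.
\]
The two estimates are incompatible.
\end{proof}

Invertible operators with shadowing do exist on countable products of Banach spaces and, by \cite{WW}, on $H(\CC)$. In view of Theorem~\ref{The:none}, what remains of Question~\ref{Q:exist} is the following:

\begin{pbm}
Describe the Fr\'echet spaces, or at least the K\"othe spaces, that support an invertible operator with the shadowing property.
\end{pbm}

\begin{thebibliography}{99}

\bibitem{BayartMa} F. Bayart and \'E. Matheron, \textit{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

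\bibitem{BCDFP} N. C. Bernardes Jr., B. M. Caraballo, U. B. Darji, V. V. F\'avaro, and A. Peris, Generalized hyperbolicity, stability and expansivity for operators on locally convex spaces, \textit{J. Funct. Anal.} \textbf{288} (2025); arXiv:2403.02843.

\bibitem{BCDMP} N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi, and E. R. Pujals, Expansivity and shadowing in linear dynamics, \textit{J. Math. Anal. Appl.} \textbf{461} (2018), 796--816.

\bibitem{BM} N. C. Bernardes Jr. and A. Messaoudi, Shadowing and structural stability for operators, \textit{Ergodic Theory Dynam. Systems} \textbf{41} (2021), 961--980.

\bibitem{BP} N. C. Bernardes Jr. and A. Peris, On shadowing and chain recurrence in linear dynamics, \textit{Adv. Math.} \textbf{441} (2024); arXiv:2305.02714.

\bibitem{DP} D. Dragi\v{c}evi\'c and M. Pituk, Duality between shadowing and uniform expansivity in linear dynamics, \textit{Trans. Amer. Math. Soc.}, to appear.

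\bibitem{Dubinsky} E. Dubinsky, \textit{The structure of nuclear Fr\'echet spaces}, Lecture Notes in Mathematics 720, Springer, 1979.

\bibitem{GrossePe} K.-G. Grosse-Erdmann and A. Peris, \textit{Linear chaos}, Universitext, Springer, 2011.

\bibitem{Kitchens} B. Kitchens, Expansive dynamics on zero-dimensional groups, \textit{Ergodic Theory Dynam. Systems} \textbf{7} (1987), 249--261.

\bibitem{LM} A. L\'opez-Mart\'inez and Q. Menet, Expansive operators on Fr\'echet spaces without continuous norm, arXiv:2610.19954 (2026).

\bibitem{Menet} Q. Menet, Invariant subspaces for non-normable Fr\'echet spaces, \textit{Adv. Math.} \textbf{339} (2018), 495--539.

\bibitem{WW} X. Wu and G. Wang, Shadowing and metric expansivity on Fr\'echet spaces, arXiv:2607.28705 (2026).

\end{thebibliography}

\end{document}
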